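\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spanop}{span}
\title[Local embeddability and $C^*(\SL_3(\Z))$]{A short proof that $C^*(\SL_3(\Z))$ does not locally embed into $C^*(\F_\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

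\begin{document}

\begin{abstract}
Roydor recently showed that the full $C^*$-algebras of
$\Z^2\rtimes\SL_2(\Z)$ and $\SL_3(\Z)$ do not locally embed into
$C^*(\F_\infty)$. We give a short proof in which no map is lifted and no
explicit matrix model is needed. It compares two sequences of
finite-dimensional representations of a central extension,
$v_n\otimes\overline{v_n}$ and $v_n\otimes\overline{v_{n+1}}$. Their
characters have the same limit, but only the first sequence descends to
the group. The argument also covers Thom's two groups, and
$\SL_3(\F_p[t])$ for every prime $p$, including $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

Kirchberg \cite{Kir} proved that $C^*(\F_\infty)\odot\B(H)$ carries only
one $C^*$-norm. This restricts the operator spaces that can occur inside
$C^*(\F_\infty)$, and Junge and Pisier \cite{JP} introduced an invariant to
measure the restriction. If $E$ is a finite-dimensional operator space and
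$A$ is a $C^*$-algebra, put
\[
d_f(E)=\inf_T\|T\|_{\cb}\|T^{-1}\|_{\cb},
\qquad
d_f(A)=\sup_{E\subset A,\ \dim E<\infty}d_f(E),
\]
where $T$ ranges over the injective linear maps $E\to C^*(\F_\infty)$.
The algebra $A$ \emph{locally embeds into} $C^*(\F_\infty)$ when $d_f(A)=1$.
This is weaker than the local lifting property (LLP); see
\cite[Chapter~20]{Pisier}.

Junge and Pisier showed that $\B(\ell_2)$ does not locally embed. Ioana,
Spaas and Wiersma \cite{ISW} disproved the LLP for the full $C^*$-algebras
of $\Z^2\rtimes\SL_2(\Z)$ and $\SL_3(\Z)$, and Roydor
\cite[Theorem~4.3]{Roy} strengthened this to $d_f=\infty$. Roydor first
shows that local embeddability yields local completely positive liftings
of representations with an amenable trace (see also \cite{Roy2} for this
step). He then computes the traces of explicit projective representations,
lifts them, and dilates the liftings. This contradicts a rigidity estimate
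quoted from \cite{ISW}, and a dichotomy for $d_f$ gives the value $\infty$.

Our purpose is to prove Roydor's theorem (Theorem~\ref{thm:main} below)
by estimating the norm of a single tensor.
Section~\ref{sec:bound} bounds $d_f$ from below, given two sequences of
finite-dimensional representations whose characters have the same limit.
In Section~\ref{sec:central} we take representations $v_n$ of a central
extension of the group, with distinct central characters, and use the
sequences
\[
v_n\otimes\overline{v_n}
\qquad\text{and}\qquad
v_n\otimes\overline{v_{n+1}}.
\]
Along a suitable subsequence of $(v_n)$ the two limits agree automatically,
and there is no need to know what they are. The resulting criterion,
Theorem~\ref{thm:central}, also applies directly to Thom's first group, for
which \cite[Section~5]{Roy} makes a separate construction. This and the
other examples are in Section~\ref{sec:examples}.

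Several ingredients come from earlier work, and we include their proofs.
The first step of Proposition~\ref{prop:bound} is Pisier's argument from
\cite[Theorem~5]{Pis06}. It plays the part that amenable traces play in
\cite{Roy}. The second step is the easy half of \cite[Theorem~4.5]{JP};
see \cite[Remark~8.8]{Pis12} for a related lower bound on $d_f$.
Lemma~\ref{lem:gap} is a variant of \cite[Lemma~1.1]{NPS} and of Serre's
argument for central extensions \cite[Theorem~1.7.11]{BHV}; see also
\cite{CMS}. Passing to powers to reach the value $\infty$ is borrowed from
\cite[Proposition~1.1]{Roy}. The cocycle in the proof of
Theorem~\ref{thm:main} is that of \cite{NPS,ISW}, and central extensions
obstruct lifting in \cite{Thom,Dogon} as well. Our contribution is the
choice of the two sequences, which lets Pisier's argument reach the full
group algebra.

Groups are countable and discrete, and their representations are unitary.
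We write $\tr$ for the normalized trace of a matrix and use a bar for
complex conjugation, so that $\overline{\B(K)}=\B(\overline K)$. Besides
basic facts on tensor norms and finite von Neumann algebras, the proof of
Theorem~\ref{thm:main} uses four textbook results.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*,itemsep=3pt]
\item The minimal and maximal norms agree on $C^*(\F_\infty)\odot\B(K)$
for every Hilbert space $K$ (Kirchberg; \cite[Theorem~13.2.1]{BO}).
\item A completely bounded map $\varphi$ from a subspace of a unital
$C^*$-algebra $A$ to $\B(H)$ has the form
$\varphi=\|\varphi\|_{\cb}\,V^*\sigma(\cdot)W$, where
$\sigma:A\to\B(\widehat H)$ is a $*$-homomorphism and
$V,W:H\to\widehat H$ are isometries (Haagerup, Paulsen, Wittstock;
\cite[Theorem~B.7]{BO}). If $A$ is separable and $H\cong\ell_2$, one may
take $\widehat H=H$, by restricting $\sigma$ to the closed invariant
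subspace generated by $VH$ and $WH$.
\item The pair $(\Z^2\rtimes\SL_2(\Z),\Z^2)$ has relative property $(T)$
(Kazhdan, Margulis; \cite[Theorem~4.2.2]{BHV}).
\item An inclusion of groups induces an inclusion of their full
$C^*$-algebras \cite[Proposition~2.5.8]{BO}. Hence $d_f(C^*(\Gamma))=\infty$
as soon as this holds for a subgroup of $\Gamma$.
\end{enumerate}

\section{Converging characters and a lower bound for $d_f$}\label{sec:bound}

Let $\Gamma$ be a quotient of a group $G$. For $g\in G$, we denote by
$u_g\in C^*(\Gamma)$ the canonical unitary attached to the image of $g$.

\begin{proposition}\label{prop:bound}
Let $(x_n)$ and $(y_n)$ be sequences of finite-dimensional representations
of $G$. Suppose that every $x_n$ factors through $\Gamma$, and that
$\tr x_n(g)$ and $\tr y_n(g)$ converge to the same limit for each $g\in G$.
Let $\mu$ be a finitely supported probability measure on $G$, and put
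$E=\spanop\{u_g:\mu(g)>0\}$. Then
\begin{equation}\label{eq:bound}
1\le d_f(E)\,\sup_n\Big\|\sum_g\mu(g)\,u_g\otimes\overline{y_n(g)}\Big\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $H$ and $K$ be the Hilbert spaces of $x=\bigoplus_n x_n$ and
$y=\bigoplus_n y_n$. For a family $(a_g)$ in a $C^*$-algebra $A$, indexed
by the support of $\mu$, write
\[
\Theta(a_g)=\sum_g\mu(g)\,a_g\otimes\overline{y(g)}\in A\odot\B(\overline K).
\]
The supremum in \eqref{eq:bound} is $\|\Theta(u_g)\|_{\min}$.

\smallskip\noindent
\emph{Step 1: $\|\Theta(x(g))\|_{\max}\ge1$ in $\B(H)\odot\B(\overline K)$.}
Let $\tau$ be the common limit of the characters, $\pi$ its GNS
representation, and $M=\pi(G)''$. Let $N$ be the tracial ultraproduct of
the algebras $M_{\dim x_n}$ along a free ultrafilter. The class of
$(x_n(g))_n$ in $N$ has trace $\tau(g)$. By uniqueness of the GNS
construction, these classes generate a copy of $M$, in which they
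correspond to the $\pi(g)$. Composing the block-diagonal compression, the
quotient map and the trace-preserving conditional expectation,
\[
\B(H)\longrightarrow\prod_nM_{\dim x_n}\longrightarrow N\longrightarrow M,
\]
we get a unital completely positive map $\Phi$ with $\Phi(x(g))=\pi(g)$.
In the same way we get $\Psi:\B(K)\to M$ with $\Psi(y(g))=\pi(g)$. Since
$\Phi\otimes\overline\Psi$ is contractive for the maximal norms,
\[
\|\Theta(x(g))\|_{\max}\ge
\Big\|\sum_g\mu(g)\,\pi(g)\otimes\overline{\pi(g)}\Big\|_{M\otimes_{\max}\overline M}\ge1.
\]
For the last inequality, let $a\otimes\overline b$ act on $L_2(M)$ by
$\zeta\mapsto a\zeta b^*$. Then each $\pi(g)\otimes\overline{\pi(g)}$ fixes
the vector $1$.

\smallskip\noindent
\emph{Step 2.} Let $T:E\to C^*(\F_\infty)$ be linear and injective. As $x$
defines a representation of $C^*(\Gamma)$, the map $T(E)\to\B(H)$,
$Tu_g\mapsto x(g)$, has completely bounded norm $c\le\|T^{-1}\|_{\cb}$.
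By (B), there are a $*$-homomorphism $\sigma:C^*(\F_\infty)\to\B(H)$ and
isometries $V,W\in\B(H)$ such that
\[
\Theta(x(g))=c\,(V^*\otimes1)\,(\sigma\otimes\id)\big(\Theta(Tu_g)\big)\,(W\otimes1).
\]
Step 1 and (A) now give
\[
1\le c\,\|\Theta(Tu_g)\|_{\max}
=c\,\|\Theta(Tu_g)\|_{\min}
\le\|T^{-1}\|_{\cb}\|T\|_{\cb}\,\|\Theta(u_g)\|_{\min}.
\]
Take the infimum over $T$.
\end{proof}

\section{Central extensions and relative property $(T)$}\label{sec:central}

Let $\Delta$ be a normal subgroup of $\Gamma$. Relative property $(T)$ for
$(\Gamma,\Delta)$ says that every representation of $\Gamma$ with almost
invariant vectors has a nonzero $\Delta$-fixed vector. We use it in the
following standard form. There are a finite nonempty set $F\subset\Gamma$
and $0<\kappa\le1$ such that
\begin{equation}\label{eq:T}
\kappa\,\|\eta-P\eta\|\le\max_{s\in F}\|\rho(s)\eta-\eta\|
\end{equation}
for every representation $\rho$ and every vector $\eta$, where $P$ is the
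orthogonal projection onto the $\Delta$-fixed vectors. Indeed, $P$ commutes
with $\rho$ by normality. If no $F$ and $\kappa$ worked, a direct sum of
subrepresentations of the form $\ker P$ would have almost invariant vectors.

\begin{lemma}\label{lem:gap}
Let $Z\subset\Lambda$ be normal subgroups of $G$ such that
$(G/Z,\Lambda/Z)$ has relative property $(T)$, and let $\varepsilon>0$.
There is a finitely supported probability measure $\mu$ on $G$ such that
\[
\Big\|\sum_g\mu(g)\,w(g)\Big\|\le\varepsilon
\]
for every representation $w$ of $G$ in which $Z$ acts by scalars and
$\Lambda$ leaves no line invariant.
\end{lemma}

\begin{proof}
Take $F$ and $\kappa$ as in \eqref{eq:T}, and lift $F$ to $G$. Conjugation
by $w$ is a representation of $G/Z$ on the Hilbert--Schmidt operators. Let
$q$ be the rank-one projection onto a unit vector $\xi$, and put $b=Pq$.
Then $b$ is self-adjoint and commutes with $w(\Lambda)$. Its eigenspaces
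are $\Lambda$-invariant, so none of them is a line, and therefore
$\|b\|\le\|b\|_2/\sqrt2$. Since
$\|b\|_2^2=\operatorname{Tr}(bq)\le\|b\|$, we get $\|b\|_2^2\le1/2$, that
is, $\|q-b\|_2^2\ge1/2$. On the other hand,
\[
\|w(s)qw(s)^*-q\|_2^2=2-2|\langle w(s)\xi,\xi\rangle|^2\le2\|w(s)\xi-\xi\|^2.
\]
So \eqref{eq:T} gives $\max_{s\in F}\|w(s)\xi-\xi\|\ge\kappa/2$. The element
$h=\frac1{4|F|}\sum_{s\in F}(2+s+s^{-1})$ of $\mathbb C[G]$ is a probability
measure, and
\[
0\le\langle w(h)\xi,\xi\rangle
=1-\frac1{4|F|}\sum_{s\in F}\|w(s)\xi-\xi\|^2
\le1-\frac{\kappa^2}{16|F|}.
\]
This bound depends neither on $\xi$ nor on $w$, so $\mu=h^r$ works for $r$
large enough.
\end{proof}

\begin{theorem}\label{thm:central}
Let $G$ be a residually finite group, $Z$ a central subgroup, and $\Lambda$
a normal subgroup containing $Z$. If $(G/Z,\Lambda/Z)$ has relative property
$(T)$ and $Z\cap[\Lambda,\Lambda]$ is infinite, then $d_f(C^*(G/Z))=\infty$.
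\end{theorem}

\begin{proof}
Put $Z_0=Z\cap[\Lambda,\Lambda]$. In an irreducible representation of a
finite quotient of $G$, the group $Z$ acts by a character with finite range.
These characters separate the points of the infinite group $Z_0$, so
infinitely many of them are distinct on $Z_0$. Thus there are
finite-dimensional representations $v_n$ of $G$ in which $Z$ acts by
characters $\chi_n$ that are pairwise distinct on $Z_0$. After passing to a
subsequence, $\tr v_n(g)$ has a limit $\ell(g)$ for every $g\in G$. Set
\[
x_n=v_n\otimes\overline{v_n},\qquad y_n=v_n\otimes\overline{v_{n+1}}.
\]
Each $x_n$ factors through $\Gamma=G/Z$, and both $\tr x_n(g)$ and
$\tr y_n(g)$ tend to $|\ell(g)|^2$.

Represent $C^*(\Gamma)$ faithfully on a Hilbert space. In the representation
$w_n(g)=u_g\otimes\overline{y_n(g)}$ of $G$, the group $Z$ acts by the
character $\overline{\chi_n}\chi_{n+1}$, which is nontrivial on $Z_0$. Hence
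$\Lambda$ leaves no line invariant, since $[\Lambda,\Lambda]$ would act
trivially on such a line. Given $\varepsilon>0$, let $\mu$ be the measure
from Lemma~\ref{lem:gap}. The supremum in \eqref{eq:bound} is then at most
$\varepsilon$, so $d_f(C^*(\Gamma))\ge1/\varepsilon$ by
Proposition~\ref{prop:bound}.
\end{proof}

\begin{theorem}[Roydor]\label{thm:main}
We have
\[
d_f\big(C^*(\Z^2\rtimes\SL_2(\Z))\big)=d_f\big(C^*(\SL_3(\Z))\big)=\infty.
\]
In particular, neither algebra locally embeds into $C^*(\F_\infty)$.
\end{theorem}

\begin{proof}
Let $G$ be the set $\Z\times\Z^2\times\SL_2(\Z)$ with the product
\[
(k,a,S)(k',a',S')=\big(k+k'+\det(a,Sa'),\ a+Sa',\ SS'\big).
\]
This is a group because $\SL_2(\Z)$ preserves the determinant form.
Reduction modulo $m$, for $m\ge2$, shows that it is residually finite. Put
$Z=\{(k,0,I)\}$ and $\Lambda=\{(k,a,I)\}$. Then $Z$ is central, and
$(G/Z,\Lambda/Z)$ is the pair in (C). The commutator of $(0,e_1,I)$ and
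$(0,e_2,I)$ is $(2,0,I)$, so $Z\cap[\Lambda,\Lambda]$ is infinite.
Theorem~\ref{thm:central} gives the result for $\Z^2\rtimes\SL_2(\Z)$. This
group embeds into $\SL_3(\Z)$ by
$(a,S)\mapsto\left(\begin{smallmatrix}S&a\\0&1\end{smallmatrix}\right)$,
and (D) finishes the proof.
\end{proof}

\begin{remark}
The construction of Junge and Pisier only reaches certain quotients of
$C^*(\SL_3(\Z))$; see \cite[Remark~4.6]{Roy}. Its spectral gap comes from
the inequivalence of two representations of the group itself. Here the
nontrivial central character keeps $y_n$ away from all representations of
$\Gamma$ at once, which is why we obtain the full algebra.
\end{remark}

\section{Thom's groups and polynomial rings}\label{sec:examples}

Fix a prime $p$. Thom's first group \cite[\S2.1]{Thom} is $G_p=G/Z$, where
$G\subset\SL_5(\F_p[t,t^{-1}])$ consists of the block upper triangular
matrices with diagonal blocks $1,S,1$, with $S\in\SL_3(\F_p[t,t^{-1}])$,
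and $Z$ is the central subgroup of elementary matrices $e_{15}(a)$ with
$a\in\F_p[t]$. The group $G_p$ has property $(T)$ \cite[Lemma~2.1]{Thom}.
His second group $K_p$ \cite[\S3]{Thom} is the quotient of a block upper
triangular subgroup of $\SL_8(\Z[1/p])$, with diagonal blocks of sizes
$1,3,3,1$, by the central subgroup $e_{18}(\Z)$. The next corollary recovers
\cite[Corollary~4.7 and Theorem~5.1]{Roy}.

\begin{corollary}
For every prime $p$, we have $d_f(C^*(G_p))=d_f(C^*(K_p))=\infty$.
\end{corollary}

\begin{proof}
The group $G$ is residually finite, by reduction modulo $t^m-1$, and
$e_{15}(a)=[e_{12}(a),e_{25}(1)]$. So Theorem~\ref{thm:central} applies with
$\Lambda=G$. The group $K_p$ contains a copy of $\SL_3(\Z)$ in a diagonal
block, so Theorem~\ref{thm:main} and (D) apply to it.
\end{proof}

For odd $p$, the following result is \cite[Remark~4.5]{Roy}. The prime $2$
is excluded there, as it is in \cite[Corollary~B]{ISW} for the LLP. We use
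Shalom's theorem \cite{Shalom} that $(R^2\rtimes\SL_2(R),R^2)$ has relative
property $(T)$ for every finitely generated commutative unital ring $R$.

\begin{corollary}
For every prime $p$, we have $d_f\big(C^*(\SL_3(\F_p[t]))\big)=\infty$.
\end{corollary}

\begin{proof}
Put $R=\F_p[t]$, and let $G$ now be $R\times R^2\times R^2\times\SL_2(R)$
with the product
\[
(k,a,b,S)(k',a',b',S')=\big(k+k'+\det(a,Sb'),\ a+Sa',\ b+Sb',\ SS'\big).
\]
This group is residually finite, by reduction modulo $t^m$. Put
$Z=\{(k,0,0,I)\}$ and $\Lambda=\{(k,a,b,I)\}$. The central element
$(k,0,0,I)$ is the commutator of $(0,ke_1,0,I)$ and $(0,0,e_2,I)$, so
$Z\subset[\Lambda,\Lambda]$.

We have $G/Z=(R^2\oplus R^2)\rtimes\SL_2(R)$. Each of the two summands is
normal, and $G/Z$ has property $(T)$ relative to it by Shalom's theorem. If
a representation has almost invariant vectors, then by \eqref{eq:T} so does
its subrepresentation on the vectors fixed by the first summand. That
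subrepresentation therefore contains a nonzero vector fixed by the second
summand as well. Hence $(G/Z,\Lambda/Z)$ has relative property $(T)$, and
Theorem~\ref{thm:central} gives $d_f(C^*(G/Z))=\infty$. Finally,
\[
(a,b,S)\longmapsto
\begin{pmatrix}S(t^2)&a(t^2)+t\,b(t^2)\\0&1\end{pmatrix}
\]
embeds $G/Z$ into $\SL_3(R)$, and we conclude by (D).
\end{proof}

\end{document}
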